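# Three rays and a torus: an elementary proof that Kähler three-manifold groups are finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca and Suciu proved that a group which is the fundamental group both of a closed Kähler manifold and of a closed three-manifold is finite. We give a short proof from textbook facts, without geometrization or any of its consequences. The main step is a direct argument that the universal cover of the three-manifold has no $\ell^2$ spectral gap in degree two. It uses three geodesic rays, a geometric series, and Stokes' theorem in the plane.

## 1. Introduction

All manifolds are connected.

**Theorem (Dimca–Suciu [DS]).** *If $\Gamma$ is the fundamental group both of a closed Kähler manifold and of a closed three-manifold, then $\Gamma$ is finite.*

The statement is often followed by "and hence a subgroup of $O(4)$". Since every finite group is Kähler, this addendum concerns three-manifolds alone. Here, as in the earlier papers, it follows from Perelman's theorem that a closed three-manifold with finite fundamental group is a spherical space form [MT, Corollary 0.2]. That theorem plays no part in our proof of finiteness.

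### Previous proofs

The hard case is $b_1(\Gamma)=0$. Every earlier treatment of it that I know rests on geometrization.

- Dimca and Suciu [DS] use Fujiwara's theorem [F] that infinite three-manifold groups do not have property (T), which is deduced from geometrization. They combine it with Reznikov's theorem [Re] that Kähler groups without (T) have $b_2>0$, and with a study of resonance varieties.
- Kotschick [K1, K2] treats $b_1>0$ by a short argument with the Albanese map. For $b_1=0$ he uses geometrization, a theorem of Luecke, and the Carlson–Toledo theorem on hyperbolic manifolds.
- Biswas, Mj and Seshadri [BMS] use geometrization and the Delzant–Gromov theorem on cuts. They also record a proof by Delzant.
- The shortest proof on the page, noted in [K2], passes to a finite cover with $b_1>0$ and applies the Albanese argument. The existence of that cover requires geometrization and Agol's theorem [A], and hence the work of Kahn–Markovic and Wise.
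- A recent preprint of Rudd [Ru], which I cite from memory and do not use, shows that residually finite three-dimensional Poincaré duality groups do not have (T) and are not Kähler. It relies on an expansion theorem of Bader and Sauer. Residual finiteness of three-manifold groups again comes from geometrization.

### What is new

The proof below replaces geometrization, and the theorems built on it, by the elementary argument of Section 2. It is simpler in the sense that the entire proof, down to textbook material, is contained in Sections 2–5. It needs no case distinction by Betti number or geometric type, no residual finiteness, no fibration theorem, and no theorem on free products of Kähler groups.

The new idea is the proof of Proposition 1. Sections 3 and 4 streamline known ideas, which are credited there, and are proved in full. Section 6, which is not needed for the Theorem, shows that the same argument excludes all three-dimensional Poincaré duality groups.

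### What is quoted

Besides basic algebraic topology and the triangulability of three-manifolds, we use the following classical facts.

**(A)** The fundamental group of a closed orientable three-manifold is a free product of finitely many groups, each finite, infinite cyclic, or the fundamental group of a closed aspherical three-manifold. This follows from Kneser's prime decomposition and the sphere theorem; see [Mi].

**(B)** A finitely generated group with two ends is virtually $\mathbb Z$; see [SW].

**(C)** De Rham's theorem with local coefficients, the Poincaré inequality, and interior elliptic estimates. On a Kähler manifold the Laplacian preserves the type of a form. On a closed Kähler manifold, $H^1$ is the direct sum of the space of holomorphic 1-forms and its conjugate, so $b_1$ is even; see [V].

## 2. There is no spectral gap

Let $M$ be a closed oriented triangulated three-manifold, with fundamental group $\Gamma$ and universal cover $N$. Let $G$ be the dual graph of $N$. Its vertices are the tetrahedra of $N$ and its edges are the triangles. The group $\Gamma$ acts freely on $G$ with finite quotient.

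Let $d$ be the coboundary on real simplicial cochains of $N$, and let $d^*$ be its transpose. Both are local operators, defined on all cochains and bounded on $\ell^2$ cochains.

**Proposition 1.** *Suppose that $\Gamma$ is infinite and not virtually $\mathbb Z$. Then there are $\ell^2$ cochains $h_1,h_2,\dots$ of degree two with*
$$\|h_k\|=1,\qquad \|dh_k\|\to0,\qquad \|d^*h_k\|\to0 .$$

This is a case of the zero-in-the-spectrum question [L]. The idea is that a spectral gap would make the "magnetic field" of a current along a ray decay exponentially away from the ray. The fields of three diverging rays would then have finite total overlap. But integrality forces a definite amount of overlap on every sphere.

Linking with a geodesic is familiar from the work of Gromov and Lawson on scalar curvature [GL]. The decay estimate is the usual one for inverses of band matrices [DMS].

*Proof.* Suppose not. Then $\Delta=dd^*+d^*d$ is bounded below by a positive constant on $\ell^2$ cochains of degree two. So, for a small $c>0$, the operator
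$$P=1-c\Delta$$
has norm at most some $\rho\in(0,1)$. Below, $C$ denotes constants independent of all indices.

**Step 1. Three diverging rays.** There are geodesic rays $\gamma_1,\gamma_2,\gamma_3$ in $G$, starting at one vertex $o$, such that
$$\operatorname{dist}\bigl(\gamma_j(s),\gamma_k(t)\bigr)\ge (s+t)/3\qquad(j\ne k).\tag{1}$$

Indeed, $G$ is infinite, locally finite and cocompact, so it contains a bi-infinite geodesic. By (B), there are vertices arbitrarily far from this geodesic. Join them to it by shortest paths, translate the feet of these paths into a fixed finite set, and pass to a convergent subsequence.

The limit consists of a bi-infinite geodesic $L$ and a ray $\gamma_3$ from a vertex $o\in L$, with $\operatorname{dist}(\gamma_3(s),L)=s$. Let $\gamma_1,\gamma_2$ be the two halves of $L$. For this pair (1) is clear. For $k=1,2$ we have
$$\operatorname{dist}(\gamma_3(s),\gamma_k(t))\ge\max(s,t-s)\ge(s+t)/3 .$$

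**Step 2. Three fields with finite overlap.** Let $f_{j,s}$ be the triangle between the tetrahedra $\gamma_j(s)$ and $\gamma_j(s+1)$, oriented as a face of the first. Let $z_{j,s}$ be its indicator cochain, and put $z_j=\sum_{s\ge0}z_{j,s}$. Then
$$dz_{j,s}=\mathbf 1_{\gamma_j(s)}-\mathbf 1_{\gamma_j(s+1)},\qquad dz_j=\mathbf 1_o .$$
In particular, each $z_j-z_k$ is a cocycle. Define 1-cochains
$$a_j=c\sum_{n,s\ge0}d^*P^nz_{j,s}.\tag{2}$$

Both $P^nz_{j,s}$ and $d^*P^nz_{j,s}$ have $\ell^2$ norm at most $C\rho^n$ and are supported within distance $C(n+1)$ of $\gamma_j(s)$. For fixed $n$, a given simplex therefore lies in at most $C(n+1)$ of these supports. Hence (2) converges absolutely on each edge, and $P^nz_j\to0$ pointwise.

If $z$ is a cocycle, then so is $Pz=z-c\,dd^*z$. Thus $c\,dd^*P^nz=P^nz-P^{n+1}z$ for all $n$. Taking $z=z_j-z_k$ and summing over $n$ gives
$$d(a_j-a_k)=z_j-z_k.\tag{3}$$

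For a triangle $f$, define the *overlap* $\varepsilon(f)$ by
$$w_j(f)=\sum_{e\subset f}|a_j(e)|,\qquad \varepsilon(f)=\sum_{j\ne k}w_j(f)\,w_k(f),$$
where $e$ runs over the three edges of $f$, and the last sum is over ordered pairs.

By (2), $w_j\le\sum_{n,s}w_{j,n,s}$, where $w_{j,n,s}\geq 0$ has $\ell^2$ norm at most $C\rho^n$ and is supported within $C(n+1)$ of $\gamma_j(s)$. For $j\ne k$, the inner product $\langle w_{j,n,s},w_{k,m,t}\rangle$ is at most $C\rho^{n+m}$. By (1), it vanishes unless $s+t\le C(n+m+1)$. Therefore
$$\sum_f\varepsilon(f)\le C\sum_{n,m\ge0}(n+m+1)^2\rho^{n+m}<\infty.\tag{4}$$

**Step 3. A map to the torus.** Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,-1)$, and consider the $\mathbb R^2$-valued 1-cochain
$$A=\sum_ja_jv_j=(a_1-a_3,\ a_2-a_3).$$
By (3), $dA=\sum_jz_jv_j$, which takes values in $\mathbb Z^2$. Since $N$ is simply connected, the sum of $A$ along any closed edge path lies in $\mathbb Z^2$. So there is a map $\Theta$ from the 1-skeleton of $N$ to $\mathbb R^2/\mathbb Z^2$ sending each oriented edge $e$ to a straight segment with displacement $A(e)$.

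Consider the following 1-form on the torus, and its lift to the plane:
$$\eta=e^{2\pi iy}\,dx,\qquad |d\eta|=2\pi .$$
Let $f$ be an oriented triangle. The loop $\Theta(\partial f)$ lifts to a path in $\mathbb R^2$ from some point $p_f$ to $p_f+dA(f)$. Its three sides $A_1,A_2,A_3$ are the values of $A$ on the edges of $\partial f$. Let $I(f)$ be the integral of $\eta$ along this path. Let $J(f)$ be the integral of $\eta$ along the straight segment with the same endpoints.

The path minus the segment is the boundary of a sum of two oriented triangles, of areas $\frac12|\det(A_1,A_2)|$ and $\frac12|\det(A_1+A_2,A_3)|$. Expand these determinants, using $\det(v_j,v_j)=0$ and $|\det(v_j,v_k)|=1$ for $j\ne k$. This shows that the total area is at most $\varepsilon(f)/2$. By Stokes' theorem,
$$|I(f)-J(f)|\le\pi\,\varepsilon(f).\tag{5}$$

**Step 4. Every sphere carries overlap.** For an integer $R\ge0$, let $S_R$ be the boundary of the sum of all tetrahedra at distance at most $R$ from $o$. It consists of the triangles separating distance $R$ from distance $R+1$. So different $S_R$ have no triangle in common. Since $\partial S_R=0$, the edge contributions cancel and
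$$\sum_{f\in S_R}I(f)=0 .$$

The geodesic ray $\gamma_j$ crosses $S_R$ exactly once, at $f_{j,R}$. These three triangles are distinct by (1). Thus $dA(f_{j,R})=v_j$, while $dA$, and hence $J$, vanishes on all other triangles of $S_R$.

The integrals of $\eta$ along the segments from a point $(x,y)$ with displacements $v_1$, $v_2$, $v_3$ are, respectively,
$$e^{2\pi iy},\qquad 0,\qquad -\int_0^1e^{2\pi i(y-t)}\,dt=0 .$$
Hence $\bigl|\sum_{f\in S_R}J(f)\bigr|=1$, and (5) gives
$$\sum_{f\in S_R}\varepsilon(f)\ge 1/\pi\qquad\text{for every }R.$$
Summing over $R$ contradicts (4). ∎

## 3. An action on Hilbert space

By an *affine action* we mean an action $g\cdot\xi=\lambda(g)\xi+b(g)$ on a separable complex Hilbert space $H$, where $\lambda$ is a unitary representation. It has *almost fixed points* if there are $\xi_k\in H$ with $\|g\cdot\xi_k-\xi_k\|\to0$ for every $g$.

The following limiting argument is of a standard kind; compare [KS, Mo, BS].

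**Lemma 2.** *A group $\Gamma$ as in Proposition 1 has an affine action without almost fixed points.*

*Proof.* Fix a nonprincipal ultrafilter on $\mathbb N$. Let $H$ be the Hilbert space of bounded sequences in $\ell^2(\Gamma;\mathbb C)$, modulo those whose norm tends to zero along the ultrafilter. Left translation gives a unitary representation $\lambda$ on $H$.

For an oriented triangle $f$, let $h(f)\in H$ be the class of the sequence of functions $g\mapsto h_k(g^{-1}f)$. Then
$$h(gf)=\lambda(g)h(f),\qquad dh=0,\qquad d^*h=0,\qquad \|h\|=1 .$$
Here the norm of an equivariant cochain is computed by summing over one triangle from each orbit. Replace $H$ by the closed span of the values of $h$, which is invariant and separable.

Regard $h$ as a function on oriented edges of $G$. The equation $d^*h=0$ says that $h$ sums to zero around every 2-cell of the dual cell decomposition. Since $N$ is simply connected, $h$ is the gradient $\nabla u$ of an $H$-valued function $u$ on the vertices of $G$. The vector $b(g)=u(gx)-\lambda(g)u(x)$ does not depend on the vertex $x$. It defines an affine action for which $u$ is equivariant.

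Choose one vertex in each orbit. Given $\xi\in H$, let $u_\xi$ be the equivariant function sending all the chosen vertices to $\xi$. Then $u_\xi-u$ is $\lambda$-equivariant. The equation $dh=0$ says that $h$ has zero divergence. Summation by parts on the finite graph $G/\Gamma$ therefore gives $\nabla(u_\xi-u)\perp h$, and so
$$\|\nabla u_\xi\|^2\ge\|h\|^2=1 .$$
The left side equals $\sum_l\|g_l\cdot\xi-\xi\|^2$ for a finite list of elements $g_l$ that does not depend on $\xi$. So there are no almost fixed points. ∎

## 4. The Kähler side

**Proposition 3.** *Let $\Gamma$ be the fundamental group of a closed Kähler manifold $X$. Suppose that*

1. *$H^4(\Gamma;\mathbb C)=0$;*
2. *for every nonzero $w\in H^2(\Gamma;\mathbb C)$ there is $t\in H^1(\Gamma;\mathbb C)$ with $t\cup w\ne0$.*

*Then every affine action of $\Gamma$ has almost fixed points.*

Step 1 below goes back to Korevaar–Schoen [KS] and Mok [Mo]. The class $w$ in Step 2 is Reznikov's [Re]. Playing holomorphic forms against three-dimensional duality is the strategy of [DS, K1].

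We shall use that, for a connected complex $Y$ with fundamental group $\Gamma$ and any $\Gamma$-module $V$,
$$H^1(\Gamma;V)=H^1(Y;V),\qquad H^2(\Gamma;V)\hookrightarrow H^2(Y;V).\tag{6}$$
This holds because a $K(\Gamma,1)$ is obtained from $Y$ by attaching cells of dimension at least three.

*Proof.* Suppose that an affine action on $H$ has no almost fixed points. Its linear part defines a flat Hilbert bundle over $X$. We call forms with values in this bundle *$H$-valued*.

**Step 1. A nonzero closed $H$-valued $(1,0)$-form.** A partition of unity gives a smooth map $F\colon\widetilde X\to H$ that is equivariant for the affine action. Then $dF$ is a closed $H$-valued 1-form on $X$. Let $\alpha$ be its $L^2$ projection onto the orthogonal complement of the exact $H$-valued forms. Thus $\alpha=\lim dF_k$ in $L^2$, for certain smooth equivariant maps $F_k$.

We claim that $\alpha\ne0$. Let $\xi_k$ be the mean of $F_k$ over a fixed small ball $D\subset\widetilde X$. Its mean over $gD$ is $g\cdot\xi_k$. The Poincaré inequality, on a connected compact smooth domain containing $D\cup gD$, gives
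$$\|g\cdot\xi_k-\xi_k\|\le C_g\|dF_k\|_{L^2(X)} .$$
So $\alpha=0$ would produce almost fixed points.

By construction $\alpha$ is weakly closed and coclosed, so it is smooth and harmonic. Infinite rank causes no difficulty here: apply the usual interior estimates to each coordinate in a local flat orthonormal frame, and sum the squares.

Since $X$ is Kähler, the $(1,0)$ and $(0,1)$ parts of $\alpha$ are harmonic. Since $X$ is compact, they are closed. One of them is nonzero. Replacing $H$ by its conjugate $\overline H$ if necessary, we obtain a nonzero closed $H$-valued $(1,0)$-form $\varphi$.

**Step 2. Cup products.** We use the inner product $H\otimes\overline H\to\mathbb C$ to multiply forms and classes. Let $\kappa$ be the Kähler form and $n=\dim_{\mathbb C}X$. If $\psi$ is a nonzero $H$-valued $(p,0)$-form, then $p\le n$, and $\psi\wedge\bar\psi\wedge\kappa^{n-p}$ is a nonzero constant times $|\psi|^2\,\mathrm{vol}$. If $\psi$ is also closed, integration gives
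$$[\psi\wedge\bar\psi]\ne0\quad\text{in }H^{2p}(X;\mathbb C).\tag{7}$$

By (6), $\varphi$ defines a class $x\in H^1(\Gamma;H)$. By (7), the class $w=x\cup\bar x\in H^2(\Gamma;\mathbb C)$ is nonzero.

The space $H^1(\Gamma;\mathbb C)$ is spanned by the classes of holomorphic 1-forms and their conjugates, and $\bar w=-w$. So hypothesis 2 gives a holomorphic 1-form $\beta$ whose class $t$ satisfies
$$0\ne t\cup w=(t\cup x)\cup\bar x .$$
Hence $y=t\cup x\in H^2(\Gamma;H)$ is nonzero. By (6), the closed $(2,0)$-form $\beta\wedge\varphi$, which represents $y$ on $X$, is nonzero. By (7), $y\cup\bar y\ne0$ in $H^4(\Gamma;\mathbb C)$. This contradicts hypothesis 1. ∎

## 5. Proof of the Theorem

Suppose that $\Gamma=\pi_1(M)$ is infinite and Kähler, where $M$ is a closed three-manifold. Finite covers of closed Kähler manifolds are Kähler. So we may assume that $M$ is orientable. Also, $\Gamma$ is not virtually $\mathbb Z$, because its finite-index subgroups have even $b_1$.

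Each free factor in (A) has trivial $H^4$ with complex coefficients, so $H^4(\Gamma;\mathbb C)=0$.

By (6), a nonzero class $w\in H^2(\Gamma;\mathbb C)$ stays nonzero on $M$. Poincaré duality gives $t\in H^1(M;\mathbb C)=H^1(\Gamma;\mathbb C)$ such that $t\cup w$ is nonzero on $M$, and hence nonzero in $H^3(\Gamma;\mathbb C)$.

By Proposition 3, every affine action of $\Gamma$ has almost fixed points. This contradicts Lemma 2. ∎

## 6. A complement: Poincaré duality groups

Every affine action of a group with property (T) has a fixed point [BHV, Theorem 2.12.4]. So Lemma 2 also reproves, without geometrization, Fujiwara's theorem for fundamental groups of closed three-manifolds. In fact only duality is needed.

**Proposition 4.** *A finitely presented three-dimensional Poincaré duality group over $\mathbb Z$ does not have property (T) and is not Kähler.*

*Proof.* Both properties pass to finite-index subgroups, so assume that the group $\Gamma$ is orientable. It satisfies hypotheses 1 and 2 of Proposition 3. It therefore suffices to find an affine action without almost fixed points.

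There is a $K(\Gamma,1)$ with finite skeleta [Br, Chapter VIII]. So there is a finite simplicial complex $Y$ with fundamental group $\Gamma$ and 3-connected universal cover $N$. The fundamental class lifts to an invariant locally finite 3-cycle $[N]$. Evaluation on $[N]$ identifies $H^3_c(N;\mathbb Z)=H^3(\Gamma;\mathbb Z\Gamma)$ with $\mathbb Z$. Let $\mu$ be a finitely supported integral 3-cocycle with $\mu([N])=1$.

*The conclusion of Proposition 1 holds for $N$.* Suppose not. Since $\Gamma$ is not virtually cyclic, Step 1 of Section 2 gives three rays from the identity in a Cayley graph. We place them in $N$ by an orbit map.

For each generator $g$, the cocycle $\mu-g\mu$ is the coboundary of a finitely supported integral cochain. Translating these finitely many cochains gives $z_{j,s}$, of bounded norm and supported within bounded distance of $\gamma_j(s)$, with
$$dz_{j,s}=\gamma_j(s)\mu-\gamma_j(s+1)\mu .$$
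Thus $dz_j=\mu$. Steps 2 and 3 apply unchanged and give (4) and (5).

Fix orbit representatives $\sigma$ for the 3-simplices. Let $B_R$ be the part of $[N]$ carried by the simplices $g\sigma$ with $g$ of word length at most $R$, and put $S_R=\partial B_R$. The cycles $S_R$ have bounded coefficients and lie within bounded distance of the word spheres of radius $R$. Since $I(S_R)=0$, (4) and (5) give $J(S_R)\to0$.

For large $R$ we have $z_j(S_R)=\mu(B_R)=1$. The support of $z_j$ meets $S_R$ within bounded distance of $\gamma_j(R)$, so these three intersections are disjoint. On the $j$-th one, $dA(f)=z_j(f)v_j$ is an integer multiple of $v_j$. Hence $J(f)=z_1(f)e^{2\pi iy(p_f)}$ on all of $S_R$.

By (1) and (2), $a_2$ and $a_3$ tend to zero uniformly on balls of any fixed radius about $\gamma_1(R)$. So $e^{2\pi iy(p_f)}$ varies by $o(1)$ on the first intersection. It follows that $|J(S_R)|\to1$, a contradiction.

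*The affine action.* As in Lemma 2, we obtain an equivariant $H$-valued 2-cochain $h$ with $dh=0$, $d^*h=0$ and $\|h\|=1$. Its conjugate is a 2-cycle on $Y$ with coefficients in $\overline H$, on which $h$ evaluates to $1$. By duality, this cycle is dual to the class of a 1-cocycle $b\colon\Gamma\to\overline H$, and
$$\langle[b]\cup[h],[\Gamma]\rangle=\pm1 .$$
The left side depends continuously on finitely many values of $b$, and it vanishes for coboundaries. So $b$ is not a pointwise limit of coboundaries. Equivalently, the affine action defined by $b$ has no almost fixed points. ∎
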